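\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Rips}{Rips}
\DeclareMathOperator{\Cech}{Cech}
\DeclareMathOperator{\sys}{sys}
\newcommand{\FF}{\mathbb F}
\newcommand{\II}{\mathbb I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\pf}{\pi^{\fin}}
\newcommand{\eps}{\varepsilon}

\title{1-Dimensional intrinsic persistence from three points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Virk's description of the $1$-dimensional persistence of a geodesic space $X$. Rips and \v Cech persistences agree after rescaling by $3/4$ and are obtained from $\pi_1(X)$ or $H_1(X)$ by killing small loops. For compact $X$, a Rips critical value $c$ comes from an isometrically embedded circle of length $3c$, and if $X$ is also locally contractible, the barcode over a field lists the lengths of a shortest homology base. The proof attaches a systole to each normal subgroup of the fundamental group. Below the systole, geodesics satisfy an identity for triples of points, which gives all the isomorphisms at once. Repeatedly killing a loop that realizes the systole gives the circles, and this step needs only the compactness of $X^3$.
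\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Rips or \v Cech filtration turns a metric space into a one-parameter family of groups. One would like to know what these groups say about the space, and how much they depend on the kind of complex. For geodesic spaces and in dimension one, both questions were answered by Virk \cite{V}. The purpose of this paper is to give a short, self-contained proof of his results.

We work with an arbitrary normal subgroup $N$ of the fundamental group and with one number attached to it, the infimum $\sys N$ of the lengths of loops outside $N$. Modulo $N$, all geodesics between two points at distance less than $\frac12\sys N$ have the same class $[x,y]$, and
\[
[x,y][y,z]=[x,z]\qquad\text{whenever}\qquad d(x,y)+d(y,z)+d(z,x)<\sys N .
\]
This is the defining relation of an edge-path group. It identifies the groups of both complexes and compares all measures of the size of a loop in a single proposition. In a compact space we then kill a shortest surviving loop, and repeat. A loop of length close to the systole is determined modulo $N$, up to conjugacy, by three of its points. For this reason a shortest loop exists, and for the same reason the process stops.

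We obtain the five results that \cite{V} lists as its main ones:
\begin{enumerate}
\item Theorems \ref{ThmPi} and \ref{ThmH}: the persistence of any geodesic space measures holes by length, by diameter and by the radius of an enclosing ball \cite[Theorems 5.4, 5.7, 5.9]{V};
\item the same two theorems: the factor $3/4$ converts \v Cech persistence into Rips persistence \cite[Theorem 10.6]{V};
\item Theorem \ref{ThmCircles} and Corollary \ref{CorLoc}: in a compact space, each critical value $c$ is caused by geodesic circles of length $3c$, which pass through the vertices of critical triangles \cite[Theorems 7.8, 7.14]{V};
\item Corollaries \ref{CorCrit} and \ref{CorHCrit}: these values accumulate at most at $0$, and a locally contractible space has finitely many \cite[Theorem 7.1, Corollary 7.4(1)]{V};
\item Corollary \ref{CorHCrit} and Theorem \ref{ThmBase}: over a field the persistence is q-tame, and in the locally contractible case it records a shortest homology base \cite[Theorem 8.10]{V}.
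\end{enumerate}
For spaces that are not semi-locally simply connected, \cite[Theorem 7.8]{V} needs a small correction, explained in Section \ref{SectEx}. Together the results give the following statement, whose notation is set up in Section \ref{SectPre}.

\begin{Theorem}[Virk]\label{ThmMain}
Let $\FF$ be a field and let $X$ be a compact connected Riemannian manifold or, more generally, a compact $\FF$-SLSC geodesic space. Then $H_1(X,\FF)$ has a lexicographically minimal base of loops. If $l_1\le\dots\le l_n$ are their lengths, these six persistences are isomorphic:
\begin{enumerate}
\item $\{H_1(\Rips(X,4r),\FF)\}_{r>0}$;
\item $\{H_1(\Cech(X,3r),\FF)\}_{r>0}$;
\item $\{H_1(X,\FF)/\cS(6r,\FF)\}_{r>0}$;
\item $\{H_1(X,\FF)/\cL(12r,\FF)\}_{r>0}$;
\item $\{H_1(X,\FF)/\cD(6r,\FF)\}_{r>0}$;
\item $\bigoplus_{i=1}^n\II_{(0,\,l_i/12]}$.
\end{enumerate}
\end{Theorem}

In \cite[Theorem 1.1]{V} the last endpoint is printed as $12\,l_i$. This is a misprint, as \cite[Theorem 8.10]{V} confirms.

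Several parts of the theory predate \cite{V}. The circle was treated in \cite{AA} and metric graphs in \cite{G+}. Sormani and Wei \cite{SW} studied the covers defined by the groups $\cS$ and proved that the scales at which they change are discrete. Plaut and Wilkins studied discrete fundamental groups, which are the fundamental groups of Rips complexes \cite{MZ}. They showed that critical values correspond to isometrically embedded circles \cite[Theorem 6]{PW1} and related their groups to $\cS$ \cite{PW2}.

We borrow the following ideas. The sampling map appears in \cite{PW1,V}. Coning a loop to the center of a ball, and comparing balls with the shortest loop that does not lift to a cover, appear in \cite[Section 4]{dSGS}. The use of the center of a \v Cech simplex is from \cite[Proposition 10.3]{V}. Comparing nearby triples, and counting them by packing, is adapted from the essential triads of \cite[Proposition 8, Corollary 9]{PW1}. The greedy choice of loops and the shortcut argument of Proposition \ref{PropShortest} are classical \cite{Gr,Th,EW}.

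Our contribution is to reduce the whole theory to Propositions \ref{PropKey} and \ref{PropShortest}, two statements about the systole. We need no covering spaces or lifted metrics, no decomposition of a triangulated disc into lassos, no approximation by finite complexes, and no separate theory for \v Cech complexes or for homology. The three sizes of a loop are compared without compactness, whereas \cite[Proposition 5.8]{V} compares radius and diameter by means of the structure of critical values. Only one limit is taken, and it is a limit of triples of points.

The paper is organized as follows. Section \ref{SectCx} maps paths into the complexes, Section \ref{SectSys} introduces the systole, and Section \ref{SectCorr} deduces the isomorphisms. Section \ref{SectLimit} finds shortest loops, which are used in Sections \ref{SectPi} and \ref{SectH} to describe persistence. An example and the case of closed complexes end the paper.

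\section{Preliminaries}\label{SectPre}

This section fixes notation and recalls the two facts from algebraic topology on which we rely.

Throughout, $(X,d)$ is a \textbf{geodesic space} with basepoint $\bullet$: any two points are joined by a \textbf{geodesic}, a path whose length is their distance. We write $|\gamma|$ for the length of a path, $\gamma^-$ for its reverse and $\gamma*\delta$ for concatenation. A \textbf{geodesic circle} is an isometric copy in $X$ of a circle with its arc-length metric. The letter $G$ denotes an Abelian group and $\FF$ a field. The space $X$ is \textbf{SLSC} (semi-locally simply connected) if each point has a neighborhood whose loops are nullhomotopic in $X$. It is \textbf{$G$-SLSC} if each point has a neighborhood $U$ for which $H_1(U,G)\to H_1(X,G)$ is zero. Locally contractible spaces have both properties.

\begin{Definition}
The simplices of $\Rips(X,r)$ are the finite subsets of $X$ of diameter less than $r$. The simplices of $\Cech(X,r)$ are the finite subsets of open balls $B(w,r)$, $w\in X$.
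\end{Definition}

A \textbf{persistence} is a family of groups $\{A_r\}_{r>0}$ with compatible \textbf{bonding maps} $A_r\to A_{r'}$ for $r<r'$. In this paper these are induced by inclusions of complexes or are quotient maps. Isomorphisms of persistences must commute with them. A number $c$ is a \textbf{right critical value} if $A_c\to A_{c+t}$ fails to be an isomorphism for all small $t>0$, and a \textbf{left critical value} if $A_{c-t}\to A_c$ does. Critical values always refer to the Rips filtration. The interval module $\II_J$ equals $\FF$ for $r\in J$ and $0$ otherwise, with identity maps within $J$.

We use the following standard facts.
\begin{itemize}
\item[(E)] \cite[Section 3.6]{Sp} The edge-path groupoid $E(K)$ of a simplicial complex $K$ is generated by ordered pairs $(x,y)$ spanning a simplex, subject to $(x,y)(y,z)=(x,z)$ whenever $\{x,y,z\}$ is a simplex, repetitions allowed. Its group at a vertex $\bullet$ is naturally isomorphic to $\pi_1(K,\bullet)$.
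\item[(H)] \cite[Theorems 2A.1, 3A.3]{Ha} For a group $\Gamma$ put $T(\Gamma)=\Gamma^{\mathrm{ab}}\otimes G$. Then $H_1(Y,G)\cong T(\pi_1(Y))$ naturally for path-connected $Y$. By right exactness, if $N$ is the normal closure of $A\subset\Gamma$, then $T(\Gamma/N)$ is the quotient of $T(\Gamma)$ by the elements $a\otimes g$ with $a\in A$, $g\in G$.
\end{itemize}

Put $\pi=\pi_1(X,\bullet)$ and let $\pf\le\pi$ consist of the classes with a representative of finite length. To treat both groups together we let $P$ stand for either. If $P=\pi$ every path is \textbf{admissible}; if $P=\pf$ only paths of finite length are.

\begin{Definition}
Let $N$ be a normal subgroup of $P$. An admissible loop $\alpha$ \textbf{lies in} $N$ if the class of $\tau*\alpha*\tau^-$ belongs to $N$, where $\tau$ is an admissible path from $\bullet$ to the initial point of $\alpha$. Admissible paths $\gamma,\delta$ with the same endpoints are \textbf{congruent}, $\gamma\equiv\delta$, if $\gamma*\delta^-$ lies in $N$.
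\end{Definition}

By normality, neither $\tau$ nor the initial point of $\alpha$ matters. Congruence respects concatenation, so its classes form a groupoid $\Pi_N$, whose group at $\bullet$ is $P/N$.

\begin{Definition}
Let $\cL(\ell)$ be the smallest normal subgroup of $\pf$ in which all loops of length less than $\ell$ lie. Let $\cD(\rho)$ and $\cS(\rho)$ be the smallest normal subgroups of $\pi$ in which lie, respectively, all loops of diameter less than $\rho$ and all loops contained in a closed ball of radius less than $\rho$. The subgroups $\cL(\ell,G)$, $\cD(\rho,G)$, $\cS(\rho,G)$ of $H_1(X,G)$ are generated by the classes $\alpha\otimes g$, with $g\in G$ and $\alpha$ a loop of the corresponding kind. Finally, $\cL(\fin,G)=\bigcup_\ell\cL(\ell,G)$.
\end{Definition}

\section{Geometry of Rips and \v Cech complexes}\label{SectCx}

In this section we pass from paths in $X$ to edge paths. From now on
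\[
K_\ell\quad\text{denotes either}\quad\Rips(X,\ell/3)\quad\text{or}\quad\Cech(X,\ell/4).
\]
Call a path \textbf{small} if every finite subset of its image is a simplex of $K_\ell$. Paths of diameter less than $\ell/4$ are small. In the Rips case so are paths of length less than $\ell/3$. In the \v Cech case so are paths of length less than $\ell/2$, since they stay in the open $\ell/4$-ball around their midpoint.

\begin{Definition}
Cut a path $\gamma$ into small arcs, with consecutive endpoints $x_0,\dots,x_n$. Its \textbf{sample} is $\sigma(\gamma)=(x_0,x_1)\cdots(x_{n-1},x_n)\in E(K_\ell)$.
\end{Definition}

\begin{Proposition}\label{PropSample}
Sampling has the following properties.
\begin{enumerate}
\item $\sigma(\gamma)$ depends only on the homotopy class of $\gamma$ relative to its endpoints. It defines homomorphisms $\sigma\colon\pi\to\pi_1(K_\ell,\bullet)$ that commute with the bonding maps.
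\item $\sigma$ maps $\pf$ onto $\pi_1(K_\ell,\bullet)$.
\item $\sigma(\alpha)=1$ for every loop $\alpha$ of length less than $\ell$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Inserting a cut point applies one relation of (E), so the cuts do not matter. Given a homotopy, divide its square into a grid of cells whose images have diameter less than $\ell/4$. The four corners of a cell map to a simplex, so moving a grid path across a cell does not change the product of its edges. Hence the bottom and the top of the square have the same sample. The rest is immediate from the definition.

(2) A geodesic between the endpoints of an edge is small, so its sample is that edge.

(3) In the Rips case cut $\alpha$ into three arcs of equal length. They are small and their endpoints span a simplex, so $\sigma(\alpha)=(x,y)(y,z)(z,x)=1$. In the \v Cech case cut it into two, and $\sigma(\alpha)=(x,y)(y,x)=1$.
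\end{proof}

\section{The systole of a subgroup}\label{SectSys}

We now show that a bound on the systole of a subgroup forces it to contain all the subgroups that concern us.

\begin{Definition}
Let $N$ be a normal subgroup of $P$. Its \textbf{systole} $\sys N\in[0,\infty]$ is the infimum of the lengths of loops that do not lie in $N$. Thus $\sys N\ge\ell$ if and only if $\cL(\ell)\subset N$. We say that $N$ is \textbf{straightening} if every admissible path can be cut into finitely many arcs, of arbitrarily small diameter, each congruent to a geodesic.
\end{Definition}

\begin{Lemma}\label{LemStraight}
$N$ is straightening in each of these cases:
\begin{enumerate}
\item $P=\pi$ and every point has a neighborhood whose loops lie in $N$;
\item $P=\pf$ and $\sys N>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Given a path, choose a Lebesgue number $\eta>0$ such that each $\eta$-ball centered on the path is inside one of these neighborhoods. An arc of diameter less than $\eta$ and a geodesic between its endpoints form a loop in such a ball. (2) Use arcs of length less than $\frac12\sys N$.
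\end{proof}

\begin{Proposition}\label{PropKey}
Suppose $N$ is straightening and $\sys N\ge\ell$. Then
\begin{enumerate}
\item every admissible loop in a closed ball of radius $\rho<\ell/2$ lies in $N$;
\item $N$ contains the kernel of $\sigma\colon P\to\pi_1(K_\ell,\bullet)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
If $d(x,y)<\ell/2$, all geodesics from $x$ to $y$ are congruent. Let $[x,y]\in\Pi_N$ be their class; note that $[y,x]=[x,y]^{-1}$. A geodesic triangle of perimeter less than $\ell$ has sides shorter than $\ell/2$ and lies in $N$. Therefore
\begin{equation}\label{EqThree}
[x,y][y,z]=[x,z]\qquad\text{if}\qquad d(x,y)+d(y,z)+d(z,x)<\ell .
\end{equation}
As $N$ is straightening, every admissible path $\gamma$ has arbitrarily fine cuts $x_0,\dots,x_n$ for which its class in $\Pi_N$ is
\begin{equation}\label{EqPolygon}
[x_0,x_1][x_1,x_2]\cdots[x_{n-1},x_n].
\end{equation}

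(1) Let $w$ be the center of the ball and take $d(x_{i-1},x_i)<\ell-2\rho$. Then \eqref{EqThree} gives $[x_{i-1},x_i]=[x_{i-1},w][w,x_i]$. Since $x_n=x_0$, the product \eqref{EqPolygon} telescopes to $1$.

(2) Edges of $K_\ell$ are shorter than $\ell/2$. We claim that $(x,y)\mapsto[x,y]$ respects the relations (E). For a Rips simplex this is \eqref{EqThree}. For a \v Cech simplex in $B(w,\ell/4)$, \eqref{EqThree} gives $[x,y]=[x,w][w,y]$ for any two of its vertices, and the relations follow by cancellation. We obtain a homomorphism $\varphi\colon E(K_\ell)\to\Pi_N$. By \eqref{EqPolygon}, $\varphi(\sigma(\gamma))$ is the class of $\gamma$. So a loop with trivial sample lies in $N$.
\end{proof}

\section{The correspondence theorems}\label{SectCorr}

Applying Proposition \ref{PropKey} to three subgroups gives all the isomorphisms. The space $X$ need not be compact here.

\begin{Theorem}\label{ThmPi}
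For every $\ell>0$ we have $\cS(\ell/2)=\cD(\ell/2)$, and inclusion and sampling induce isomorphisms
\[
\pf/\cL(\ell)\ \cong\ \pi/\cS(\ell/2)\ \cong\ \pi_1(K_\ell,\bullet)
\]
that commute with the bonding maps. In particular
\[
\{\pi_1(\Rips(X,4r),\bullet)\}_{r>0}\cong\{\pi_1(\Cech(X,3r),\bullet)\}_{r>0}.
\]
If $X$ is SLSC then $\pf=\pi$.
\end{Theorem}

\begin{proof}
Let $M$ be the kernel of $\sigma$ on $\pi$. Loops of diameter less than $\ell/4$ lie in $M$ and in $\cD(\ell/2)$, so both subgroups are straightening. Both have systole at least $\ell$: the first by Proposition \ref{PropSample}(3), the second because the diameter of a loop is at most half its length. Proposition \ref{PropKey}(2) for $\cD(\ell/2)$ and Proposition \ref{PropKey}(1) for $M$ give the outer inclusions in
\[
M\subset\cD(\ell/2)\subset\cS(\ell/2)\subset M,
\]
and the middle one is clear. Proposition \ref{PropKey}(2) for $\cL(\ell)\le\pf$ gives $M\cap\pf\subset\cL(\ell)$, and the reverse inclusion is $\sys M\ge\ell$. The isomorphisms now follow from Proposition \ref{PropSample}. Take $\ell=12r$ to compare the two complexes. If $X$ is SLSC, the trivial subgroup of $\pi$ is straightening, so every loop is homotopic to a concatenation of geodesics.
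\end{proof}

\begin{Theorem}\label{ThmH}
For every $\ell>0$ we have $\cS(\ell/2,G)=\cD(\ell/2,G)$, and there are isomorphisms
\[
\cL(\fin,G)/\cL(\ell,G)\ \cong\ H_1(X,G)/\cS(\ell/2,G)\ \cong\ H_1(K_\ell,G)
\]
that commute with the bonding maps. If $X$ is $G$-SLSC then $\cL(\fin,G)=H_1(X,G)$.
\end{Theorem}

\begin{proof}
Apply $T$ to Theorem \ref{ThmPi} and use (H). This gives the equality and the second isomorphism. It also shows that the composite
\[
T(\pf/\cL(\ell))\longrightarrow\cL(\fin,G)/\cL(\ell,G)\longrightarrow H_1(X,G)/\cS(\ell/2,G)
\]
is bijective. The first arrow is onto, so the second is bijective. If $X$ is $G$-SLSC, then $N=\{a\in\pi: a\otimes g=0\text{ for all }g\}$ is straightening by Lemma \ref{LemStraight}(1). Hence $\pi=\pf N$, which gives the last claim.
\end{proof}

\section{Triangles in the limit}\label{SectLimit}

This section shows that the systole is attained by a geodesic circle. Here $N$ is a normal subgroup of $\pf$ with $0<s=\sys N<\infty$.

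\begin{Lemma}\label{LemLadder}
Let $\alpha=\alpha_1*\alpha_2*\alpha_3$ and $\alpha'=\alpha_1'*\alpha_2'*\alpha_3'$ be loops. Suppose that, for each $i$, the initial points of $\alpha_i$ and $\alpha'_i$ are at distance at most $\eta$, and $|\alpha_i|+|\alpha_i'|+2\eta<s$. Then $\alpha$ lies in $N$ if and only if $\alpha'$ does.
\end{Lemma}

\begin{proof}
Let $\delta_i$ be a geodesic from the initial point of $\alpha_i$ to that of $\alpha'_i$, and put $\delta_4=\delta_1$. By the length bound, $\alpha_i\equiv\delta_i*\alpha_i'*\delta_{i+1}^-$. Multiplying gives $\alpha\equiv\delta_1*\alpha'*\delta_1^-$.
\end{proof}

\begin{Proposition}\label{PropShortest}
A loop of length $s$ that does not lie in $N$ is a geodesic circle. If $X$ is compact, such a loop exists.
\end{Proposition}

\begin{proof}
Parametrize the loop by arc length. Two parameters cut it into arcs of lengths $a\le s-a$. If their images were at distance less than $a$, a geodesic between them would form a loop shorter than $s$ with each arc. The two arcs would then be congruent and the loop would lie in $N$. So the distance equals $a$.

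For existence, take loops $\alpha^k$ outside $N$ with $|\alpha^k|\to s$, and cut each into three arcs of equal length. Along a subsequence the triples of cut points converge in $X^3$. A geodesic triangle $\alpha$ on the limit triple has sides of length at most $s/3$. Since $2s/3<s$, Lemma \ref{LemLadder} applies to $\alpha$ and $\alpha^k$ for large $k$. Thus $\alpha$ is outside $N$, and $|\alpha|\le s$ forces $|\alpha|=s$.
\end{proof}

\section{The structure of $\pi_1$-persistence}\label{SectPi}

In this section and the next $X$ is compact. We build the groups $\cL(\ell)$ by killing one shortest loop at a time.

\begin{Theorem}\label{ThmCircles}
For every $\eps>0$ there are finitely many geodesic circles $\beta_1,\dots,\beta_m$, with $\eps\le|\beta_1|\le\dots\le|\beta_m|$, such that
\begin{enumerate}
\item $\beta_i$ does not lie in $\cL(|\beta_i|)$;
\item for $\ell\ge\eps$, the group $\cL(\ell)$ is the normal closure in $\pf$ of $\cL(\eps)$ and the circles $\beta_i$ with $|\beta_i|<\ell$.
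\end{enumerate}
\end{Theorem}

\begin{proof}
Put $N_0=\cL(\eps)$. As long as $N_{k-1}\ne\pf$, Proposition \ref{PropShortest} gives a geodesic circle $\beta_k$ outside $N_{k-1}$ with $|\beta_k|=\sys N_{k-1}\ge\eps$. Let $N_k$ be the normal closure of $N_{k-1}$ and $\beta_k$. The lengths do not decrease, and (1) holds because $\cL(|\beta_k|)\subset N_{k-1}$.

Cut each $\beta_k$ into three arcs of equal length, and let $t_k\in X^3$ be the triple of cut points. Give $X^3$ the maximum metric. For $j<k$, the circle $\beta_j$ lies in $N_{k-1}$ and $\beta_k$ does not. By Lemma \ref{LemLadder},
\[
\tfrac23|\beta_k|+2\,d(t_j,t_k)\ge|\beta_k|,\qquad\text{so}\qquad d(t_j,t_k)\ge\eps/6 .
\]
As $X^3$ is compact, the process stops with some $N_m=\pf$.

For (2), let $k$ be the number of circles shorter than $\ell$. Then $N_k\subset\cL(\ell)$ by construction. Moreover $\sys N_k$ is $|\beta_{k+1}|\ge\ell$, or $\infty$ if $k=m$. Hence $\cL(\ell)=N_k$.
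\end{proof}

\begin{Corollary}\label{CorCrit}
For $\eps/3\le r<r'$, the map $\pi_1(\Rips(X,r),\bullet)\to\pi_1(\Rips(X,r'),\bullet)$ is onto, and its kernel is the normal closure of the samples of those $\beta_i$ with $3r\le|\beta_i|<3r'$. The critical values above $\eps/3$ are exactly the numbers $|\beta_i|/3$ in that range. All critical values are right and not left critical, and they accumulate at most at $0$.

If $X$ is SLSC, there are finitely many critical values. For small $\eps$ and every $r>0$, the group $\pi_1(\Rips(X,r),\bullet)$ is then $\pi$ modulo the normal closure of the $\beta_i$ with $|\beta_i|<3r$.
\end{Corollary}

\begin{proof}
By Theorem \ref{ThmPi} the map is $\pf/\cL(3r)\to\pf/\cL(3r')$. Theorem \ref{ThmCircles}(2) gives its kernel, and by Theorem \ref{ThmCircles}(1) each of the listed circles is nontrivial in it. So the map is an isomorphism exactly when no $|\beta_i|/3$ belongs to $[r,r')$. Since $\eps$ is arbitrary, the claims about critical values follow. If $X$ is SLSC, then $\pf=\pi$, and $\cL(\eps)$ is trivial for small $\eps$ by the Lebesgue number lemma.
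\end{proof}

Three points at pairwise distances at most $r$ form a \textbf{critical triangle} at scale $r$ if some geodesic triangle $\alpha$ on them has a nontrivial sample in $\Rips(X,r)$.

\begin{Corollary}\label{CorLoc}
Every such $\alpha$ is a geodesic circle of length $3r$, its vertices are at pairwise distance $r$, and $r$ is a critical value. Any three equidistant points on $\alpha$ form a critical triangle. The kernel of the bonding map from a critical value $r$ to slightly larger scales is normally generated by finitely many such loops.
\end{Corollary}

\begin{proof}
By Theorem \ref{ThmPi}, $\alpha$ does not lie in $\cL(3r)$, so $3r\le\sys\cL(3r)\le|\alpha|\le3r$. Hence all three sides have length $r$, and Proposition \ref{PropShortest} makes $\alpha$ a geodesic circle. It lies in $\cL(3r')$ for all $r'>r$, so $r$ is critical. A geodesic circle is a geodesic triangle on any three equidistant points. Applied to $\alpha$ this gives the second claim. Applied to the $\beta_i$ of length $3r$ it gives the last, by Corollary \ref{CorCrit}.
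\end{proof}

\section{The structure of $H_1$-persistence and minimal bases}\label{SectH}

The same circles describe homology with any coefficients. Over a field they contain a shortest base.

\begin{Corollary}\label{CorHCrit}
For $\ell\ge\eps$, the group $\cL(\ell,G)$ is generated by $\cL(\eps,G)$ and the classes $\beta_i\otimes g$ with $|\beta_i|<\ell$. Every critical value of $H_1(\,\cdot\,,G)$-persistence is a critical value of $\pi_1$-persistence, and is right and not left critical. If $X$ is $G$-SLSC, there are finitely many. The spaces $H_1(\Rips(X,r),\FF)$ are finite dimensional, so all bonding maps have finite rank; that is, the persistence is q-tame.
\end{Corollary}

\begin{proof}
The first claim is the image of Theorem \ref{ThmCircles}(2) in $H_1(X,G)$. The second follows from Corollary \ref{CorCrit}, since $T$ preserves isomorphisms. If $X$ is $G$-SLSC, then $\cL(\eps,G)=0$ for small $\eps$ by the Lebesgue number lemma, so by Theorem \ref{ThmH} no critical value is below $\eps/3$. Finally, taking $\eps=3r$ shows that the $\beta_i$ span $\cL(\fin,\FF)/\cL(3r,\FF)\cong H_1(\Rips(X,r),\FF)$.
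\end{proof}

A \textbf{base} is a list of loops, ordered by nondecreasing length, whose classes form a basis of $H_1(X,\FF)$. It is \textbf{lexicographically minimal} if its vector of lengths is lexicographically least among all bases.

\begin{Theorem}\label{ThmBase}
Suppose $X$ is $\FF$-SLSC. Then a lexicographically minimal base exists. A base $a_1,\dots,a_n$ with lengths $l_1\le\dots\le l_n$ is lexicographically minimal if and only if
\[
\{H_1(\Rips(X,r),\FF)\}_{r>0}\cong\bigoplus_{i=1}^n\II_{(0,\,l_i/3]} .
\]
In this case $\cL(\ell,\FF)$ is spanned by the $a_i$ with $l_i<\ell$, and every $a_i$ is a geodesic circle.
\end{Theorem}

\begin{proof}
Write $V=H_1(X,\FF)$ and $V_\ell=\cL(\ell,\FF)$, and choose $\eps$ with $V_\eps=0$. By Theorem \ref{ThmH}, $V=\bigcup_\ell V_\ell$ and the persistence is $\{V/V_{3r}\}_{r>0}$. From $\beta_1,\dots,\beta_m$ delete each circle whose class is in the span of its predecessors. By Corollary \ref{CorHCrit}, what remains is a base $b_1,\dots,b_n$ such that the $b_i$ with $|b_i|<\ell$ form a basis of $V_\ell$ for every $\ell$. Hence the persistence is $\bigoplus_i\II_{(0,|b_i|/3]}$.

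Let $a_1,\dots,a_n$ be any base. For $\ell>l_i$, the space $V_\ell$ contains $a_1,\dots,a_i$, so $\dim V_\ell\ge i$ and $|b_i|<\ell$. Thus $|b_i|\le l_i$ for every $i$. It follows that $b_1,\dots,b_n$ is lexicographically minimal, and that $a_1,\dots,a_n$ is so exactly when $l_i=|b_i|$ for all $i$. By counting dimensions at each $r$, this is equivalent to the displayed isomorphism. In that case the $a_i$ with $l_i<\ell$ form a basis of $V_\ell$, again by dimension. So $a_i$ does not lie in $\cL(l_i)$, and it is a geodesic circle by Proposition \ref{PropShortest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
A compact connected Riemannian manifold is geodesic and locally contractible. Theorem \ref{ThmH} with $\ell=12r$ identifies (1)--(5). Theorem \ref{ThmBase}, with $r$ replaced by $4r$, identifies (1) with (6).
\end{proof}

\section{An example}\label{SectEx}

Let $X$ be the Hawaiian earring made of circles $C_n$ of length $2^{-n}$, $n\ge1$, with its geodesic metric. Its only geodesic circles are the $C_n$. Theorem \ref{ThmCircles} selects those of length at least $\eps$, so the critical values are the numbers $2^{-n}/3$.

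The term $\cL(\eps)$ in that theorem cannot be dropped. The loop that runs once around every $C_n$ with $n\ge k$ has length $2^{1-k}$ and nonzero winding number around infinitely many circles. A finite product of conjugates of the $C_n^{\pm1}$ winds around only finitely many. So no $\cL(\ell)$ is normally generated by geodesic circles. For this reason the quotients in \cite[Theorems 7.8, 8.4]{V} must also kill all sufficiently short loops when $X$ is not SLSC.

With this reading, the single family of circles in \cite[Theorem 7.8]{V} is obtained for any compact $X$ as follows. For each integer $j$ apply Theorem \ref{ThmCircles} with $\eps=2^j$, and keep the circles shorter than $2^{j+1}$.

\section{Persistence for closed complexes}

We finish by deducing the case of closed complexes, treated in \cite[Section 11]{V}. Let $\overline K_\ell$ be defined like $K_\ell$, with diameter at most $\ell/3$ in the Rips case and closed balls in the \v Cech case.

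\begin{Proposition}
If $X$ is compact and $\ell'>\ell$ is close enough to $\ell$, the inclusion $\overline K_\ell\subset K_{\ell'}$ induces isomorphisms on $\pi_1$ and on $H_1(\,\cdot\,,G)$.
\end{Proposition}

\begin{proof}
By Theorem \ref{ThmCircles}, $\cL(\ell')$ is normally generated by loops of length at most $\ell$. The proof of Proposition \ref{PropSample} applies to $\overline K_\ell$ and shows that these loops have trivial samples. Thus sampling gives a surjection $\pf/\cL(\ell')\to\pi_1(\overline K_\ell,\bullet)$. Its composite with the map to $\pi_1(K_{\ell'},\bullet)$ is bijective by Theorem \ref{ThmPi}, so both maps are bijective. For homology apply $T$.
\end{proof}

Closed filtrations therefore have the same critical values as open ones, now as left critical values, and the intervals in Theorem \ref{ThmBase} become $(0,l_i/3)$.

\end{document}
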